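\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tl}{\tilde}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\UU}{\mathscr{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact order of the EM approximation for G/Ph/n+GI queues]{The exact order of the Euler--Maruyama approximation to the invariant measure of the limiting diffusion of G/Ph/n+GI queues}
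\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stationary error of the Euler--Maruyama scheme with step size $\eta$ for the limiting diffusion of $G/Ph/n+GI$ queues in the Halfin--Whitt regime. Jin, Pang, Xu and Xu bounded this error by $\eta^{1/2-\eps}$ in the Wasserstein-1 distance. We show that it is of exact order $\eta$, in total variation and in every Wasserstein distance of finite order, for all parameters for which the diffusion has an invariant probability measure. The result holds for any Lipschitz drift satisfying a Lyapunov condition, and we identify the leading term.

For the queueing diffusion we also determine the remainder. It is $O(\eta^2)$ in the Wasserstein-1 distance. In total variation, the kink of the drift produces an explicit boundary layer of mass of order $\eta^{3/2}$. Richardson--Romberg extrapolation therefore has orders $2$ and $3/2$ in these two distances, and in general no more.
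\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heavy-traffic limit theorems allow one to replace the steady state of a large queueing system by the invariant measure of a diffusion. For many-server queues with phase-type service times in the Halfin--Whitt regime, this diffusion is a multidimensional piecewise Ornstein--Uhlenbeck process \cite{PR,DHT}. Its stability is well understood \cite{DG}, but no formula for its invariant measure is known in general, so the measure has to be computed numerically.

Jin, Pang, Xu and Xu \cite{JPXX} studied the Euler--Maruyama (EM) scheme for this purpose and proved convergence of almost order $1/2$. For smooth drifts the order is one. The queueing drift, however, is not differentiable on the hyperplane that separates underload from overload. We show that this does not affect the order, and we locate the term of the error in which it does appear.

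\subsection{Summary of results and contributions}
Consider the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{e:SDE}
\mathrm{d}X_t=g(X_t)\dif t+\sigma\dif B_t,
\end{equation}
where $B$ is a standard Brownian motion, $\sigma$ is an invertible matrix, and
\begin{equation}\label{e:g}
g(x)=-\beta p-Rx+(R-\alpha I)p(\ee'x)^+ .
\end{equation}
Here $\ee=(1,\dots,1)'$, and the probability vector $p$ is the law of the initial service phase. We have $R=(I-P')\mathrm{diag}(v)$, where $v$ is the vector of positive service rates and $P$ is a substochastic matrix with $I-P$ invertible. The mean service time $\ee'R^{-1}p$ equals one. We assume that the patience rate $\alpha\ge0$ and the slack $\beta\in\R$ satisfy
\begin{equation}\label{e:stab}
\alpha>0,\qquad\text{or}\qquad \alpha=0\ \text{ and }\ \beta>0 .
\end{equation}
Then \eqref{e:SDE} has a unique invariant probability measure $\mu$ \cite{DG}. Condition \eqref{e:stab} is also necessary. Indeed, if $\alpha=0$ and $\beta\le0$, then $\ee'R^{-1}g(x)=-\beta+(\ee'x)^-\ge0$, so $\ee'R^{-1}X_t$ is a Brownian motion plus a nondecreasing process.

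The \textbf{EM scheme} with step size $\eta$ is
\begin{equation}\label{e:EM}
\tl X^\eta_{k+1}=\tl X^\eta_k+\eta g(\tl X^\eta_k)+\sqrt\eta\,\sigma\xi_{k+1},
\end{equation}
with independent standard Gaussian vectors $\xi_k$. Let $\tl\mu_\eta$ be its invariant measure. For $\alpha>0$ and small $\varsigma>0$, \cite[Theorem 1.2]{JPXX} states that the Wasserstein-1 distance satisfies
\[
d_W(\mu,\tl\mu_\eta)\le C_\varsigma\,\eta^{(1-\varsigma)/2},
\]
and that accuracy $\delta$ is reached in $O(\delta^{-2/(1-\varsigma)}|\log\delta|)$ steps.

We write $\W_q$ for the Wasserstein-$q$ distance, so that $\W_1=d_W$. For a signed measure $\lambda$ we put $\|\lambda\|_\theta=\int e^{\theta|x|}|\lambda|(\mathrm{d}x)$ and $\|\lambda\|_{\TV}=\|\lambda\|_0$. The generator of \eqref{e:SDE} is $\A=\A_0+\langle g,\nabla\rangle$, where $\A_0=\frac12\sum a_{ij}\partial_{ij}$ and $a=\sigma\sigma'$. Our first result is the following.

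\begin{theorem}[Exact order]\label{t:main}
Assume \eqref{e:stab}. There are $\eta_0,\theta,c,C>0$ such that, for $0<\eta\le\eta_0$, the scheme \eqref{e:EM} has a unique invariant probability measure $\tl\mu_\eta$ and the following hold.

(i) For every $q\in[1,\infty)$ there is a constant $C_q$, independent of $\eta$, such that
\begin{gather}
c\eta\le d_W(\mu,\tl\mu_\eta)\le \W_q(\mu,\tl\mu_\eta)\le C_q\eta,\label{e:mainW}\\
c\eta\le\|\mu-\tl\mu_\eta\|_{\TV}\le\|\mu-\tl\mu_\eta\|_\theta\le C\eta.\label{e:mainTV}
\end{gather}

(ii) There is a signed measure $\nu\ne0$ with $\|\tl\mu_\eta-\mu-\eta\nu\|_\theta=o(\eta)$ as $\eta\to0$. For $h\in\mathcal C_c^\infty(\R^d)$,
\begin{equation}\label{e:nu}
\nu(h)=\tfrac12\,\mu\big(\langle\nabla f,(\nabla g)g\rangle-\langle\nabla h,g\rangle\big),
\end{equation}
where $f$ is the solution \eqref{e:f} of Stein's equation $\A f=h-\mu(h)$.

(iii) Fix a starting point and $q\in[1,\infty)$, and let $\delta>0$ be small. If $\eta$ is a suitable multiple of $\delta$, then after $O(\delta^{-1}|\log\delta|)$ steps the law of the scheme is within $\delta$ of $\mu$ in $\W_q$. If instead the step size is halved at suitable regular time intervals, then $O(\delta^{-1})$ steps give accuracy $\delta$ in $\|\cdot\|_\theta$ and in $d_W$.
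\end{theorem}

The second result describes the remainder in (ii). Let $\rho_\eta,\rho,\rho_1$ be the densities of $\tl\mu_\eta,\mu,\nu$, and let $\rho_{\ee}$ be the density of $\ee'X$ when $X\sim\mu$. We shall see that they exist, and that $\rho_\ee$ is continuous and positive. Put
\begin{equation}\label{e:Theta}
\chi=\ee'Rp-\alpha,\qquad \bar\sigma=|\sigma'\ee|,\qquad
\Theta(y)=-\sum_{j=1}^\infty\frac{e^{-\sqrt{2\pi j}\,|y|}\sin(\sqrt{2\pi j}\,y)}{2\pi j}.
\end{equation}

\begin{theorem}[Remainder and extrapolation]\label{t:second}
Assume \eqref{e:stab}. There are $\theta,C>0$ such that the following hold for small $\eta$.

(i) Every $1$-Lipschitz function $h$ satisfies $|\tl\mu_\eta(h)-\mu(h)-\eta\nu(h)|\le C\eta^2$. In particular,
\[
d_W(\mu,\tl\mu_\eta)=\kappa\eta+O(\eta^2),\qquad \kappa=\sup_{h\in{\rm Lip}(1)}\nu(h)>0 .
\]

(ii) With an error that is $o(\eta^{3/2})$ in $\|\cdot\|_\theta$,
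\begin{equation}\label{e:layer}
\rho_\eta(x)\approx\rho(x)+\eta\rho_1(x)+\eta\,\chi\,\rho(x)\,\Theta\Big(\frac{\ee'x}{\bar\sigma\sqrt\eta}\Big).
\end{equation}
Consequently $\eta^{-3/2}\|\tl\mu_\eta-\mu-\eta\nu\|_{\TV}\to|\chi|\,\bar\sigma\rho_\ee(0)\|\Theta\|_{L^1}$.

(iii) The signed measure $\mu^{\rm R}_\eta=2\tl\mu_\eta-\tl\mu_{2\eta}$ satisfies
\[
d_W(\mu^{\rm R}_\eta,\mu)\le C\eta^2,\qquad \|\mu^{\rm R}_\eta-\mu\|_\theta\le C\eta^{3/2}.
\]

If $\chi\ne0$, then the bounds in (i) and (iii) are attained up to constant factors.
\end{theorem}

The number $\ee'Rp$ is the hazard rate of the service time at zero. The boundary layer in \eqref{e:layer} thus vanishes exactly when this rate equals the patience rate.

The proof of Theorem \ref{t:main} uses only the following property of the model.

\medskip\noindent\textbf{Assumption (A).} The matrix $\sigma$ is invertible and $g$ is globally Lipschitz. There are a function $U\in\mathcal C^2(\R^d)$ with bounded first and second derivatives, and constants $c,b,r_0,\eta_0>0$, such that $U(x)\ge c|x|$, $b>\sup\A_0U$, and
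\[
U(x+\eta g(x))\le U(x)-b\eta\qquad\text{for } |x|\ge r_0,\ 0<\eta\le\eta_0 .
\]

\begin{theorem}[General Lipschitz drifts]\label{t:general}
The conclusions of Theorem \ref{t:main} hold for every SDE \eqref{e:SDE} that satisfies Assumption (A).
\end{theorem}

For example, (A) holds with $U=\sqrt{1+|x|^2}$ whenever $g$ is Lipschitz and $\langle x,g(x)\rangle\le C-c|x|^2$.

\begin{remark}
The value $q=\infty$ cannot be included in \eqref{e:mainW}. For $d=\alpha=1$, the measures $\mu$ and $\tl\mu_\eta$ are Gaussian with different variances, so $\W_\infty(\mu,\tl\mu_\eta)=\infty$. We do not track the dependence of our constants on $d$ or on the parameters.
\end{remark}

\begin{remark}
The scaled steady state of the $M/Ph/n+M$ queue is within $C_\varsigma n^{(\varsigma-1)/2}$ of $\mu$ in $d_W$; see \cite{BD,Gur} and \cite[Remark 2.3]{JPXX}. By Theorem \ref{t:main}(iii), the scheme reaches this accuracy in $O(\sqrt n)$ steps, compared with $O(n\log n)$ in \cite{JPXX}.
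\end{remark}

\subsection{Related works}

\emph{(a) Steady state analysis of many-server queues.}
Dieker and Gao \cite{DG} proved the stability of \eqref{e:SDE}--\eqref{e:g}, and we build on their Lyapunov functions. Gurvich \cite{Gur} and Braverman and Dai \cite{BD} compared queues with diffusions through Stein's equation. The same equation underlies \cite{JPXX}, which is the work closest to ours. The EM scheme for the analogous model with stable noise is studied in \cite{JPWX}.

\smallskip
\emph{(b) Error estimates of EM schemes.}
For smooth coefficients, the expansion of the error and its use for extrapolation go back to Talay and Tubaro \cite{TT}; see also \cite{MST,LPP}. For additive noise and dissipative drifts, order one in $d_W$ and in total variation was proved by Pag\`es and Panloup \cite{PP} for $\mathcal C^3$ drifts, and by Li, Wang and Xu \cite{LWX} for drifts with a Lipschitz derivative. For a drift that is only Lipschitz, \cite{LWX} gives order $1/2$.

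Some first-order bounds are known without such smoothness. Bencheikh and Jourdain \cite{BJ} obtained $\eta|\log\eta|$ in total variation on a finite horizon, for bounded drifts with, for instance, bounded divergence. Pedrotti and Whalley \cite{PW} proved a stationary $\W_2$ error of order $\eta$, with explicit constants, when $-g$ is the Lipschitz gradient of a strongly convex function. See also Xin and Zhang \cite{XZ} for Moreau--Yosida smoothed potentials. These results do not cover \eqref{e:g}, which is unbounded and in general not a gradient. Theorem \ref{t:general} needs neither gradient structure nor contractivity, has no logarithmic loss, and comes with a lower bound and the leading term. We know of no earlier counterpart of Theorem \ref{t:second} for a drift with a kink.

\smallskip
\emph{(c) Methods.}
We view one EM step as a transport step followed by a heat step, as in \cite{Wib}. The main observation is that the time average of the stationary law over the heat step solves an exact equation in divergence form (Proposition \ref{p:exact}). This equation lets us pair one derivative of $\rho_\eta$ with one derivative of $f$, whereas a Taylor expansion would require three derivatives of $f$. The averaging is related to post-processing \cite{Vil}, and bounds on the score of the scheme were used earlier in \cite{MFWB}. We also use the shift coupling of Wang \cite{Wang}, the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, rescaled elliptic estimates as in \cite{Gur}, and the comparison of Wasserstein distances with negative Sobolev norms as in \cite{Pey}.

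\subsection{Organization of the paper}
Section \ref{s:first} proves Theorems \ref{t:main} and \ref{t:general}, except for the upper bound in \eqref{e:mainW} for $q>1$, which is proved in Section \ref{s:Wq}. Section \ref{s:second} proves Theorem \ref{t:second}. Ergodicity is treated in Appendix \ref{a:erg}, and the analytic lemmas are proved in Appendix \ref{a:lem}.

\subsection{Notations}
The constants $c,C$ may change from line to line and never depend on $\eta$. We always take $\eta\le\eta_0$, where $\eta_0\le1$ is small and $\eta_0\,{\rm Lip}(g)\le1/2$. The Jacobian matrix $\nabla g$ exists almost everywhere and is bounded. We write $P_t$ for the semigroup of \eqref{e:SDE}, $\tl{\mathcal P}_\eta$ for the kernel of \eqref{e:EM}, and $Q_t$ for convolution with the density $\phi_t$ of $\mathcal N(0,ta)$. The adjoint of $\A$ is $\A^*u=\A_0u-\dv(gu)$.

We set $d_W(\lambda,\lambda')=\sup_{h\in{\rm Lip}(1)}(\lambda-\lambda')(h)$, also for signed measures of equal mass. For probability measures, leaving the common mass in place gives
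\begin{equation}\label{e:WTV}
\W_q(\lambda,\lambda')^q\le2^{q-1}\int|x|^q\,|\lambda-\lambda'|(\mathrm{d}x).
\end{equation}

Functions are identified with measures through their densities, and $\mathcal E$ is the space of functions $u$ with $\|u\|_\theta<\infty$ for some $\theta>0$. For a family of scalar or vector valued functions we write
\[
u_\eta=\bO(\eta^k),\qquad\text{respectively}\qquad u_\eta=\so(\eta^k),
\]
if for some $\theta>0$ independent of $\eta$ the quantity $\eta^{-k}\|u_\eta\|_\theta$ is bounded, respectively tends to $0$. If the family depends on further parameters, this is understood uniformly in them. Both relations are preserved under multiplication by functions of polynomial growth. By the Cauchy--Schwarz inequality, $u_\eta=\bO(\eta^k)$ and $\|u_\eta\|_{L^1}=o(\eta^k)$ together imply $u_\eta=\so(\eta^k)$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:general}}\label{s:first}

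We start with three propositions. The first two are proved in Appendix \ref{a:erg} and the third in Appendix \ref{a:lem}.

\begin{proposition}\label{p:A}
Under \eqref{e:stab}, the drift \eqref{e:g} satisfies Assumption (A).
\end{proposition}

Theorem \ref{t:main} is therefore a special case of Theorem \ref{t:general}. In this section and the next we assume only (A).

\begin{proposition}\label{p:erg}
The SDE and the scheme have unique invariant probability measures $\mu$ and $\tl\mu_\eta$. For every sufficiently small $\theta>0$, put $V=e^{\theta U}$ and $\|\lambda\|_V=|\lambda|(V)$. Then $\mu(V)+\tl\mu_\eta(V)\le C$, and every signed measure $\lambda$ of total mass zero satisfies
\[
\|\lambda\tl{\mathcal P}_\eta^k\|_V\le Ce^{-ck\eta}\|\lambda\|_V,\qquad \|\lambda P_t\|_V\le Ce^{-ct}\|\lambda\|_V .
\]
\end{proposition}

\begin{proposition}\label{p:dens}
(i) The measure $\tl\mu_\eta$ has a smooth positive density $\rho_\eta$, and $\int|\nabla\log\rho_\eta|^r\rho_\eta\le C_r$ for every $r\in(1,\infty)$. In particular, $\rho_\eta=\bO(1)$ and $\nabla\rho_\eta=\bO(1)$.

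(ii) The measure $\mu$ has a positive $\mathcal C^1$ density $\rho$ with $\A^*\rho=0$. Moreover $\nabla^2\rho\in\mathcal E$, and
\begin{equation}\label{e:rho}
\rho(x)\le Ce^{-c|x|},\qquad|\nabla\rho(x)|\le C(1+|x|)\rho(x).
\end{equation}
\end{proposition}

\subsection{Stein's equation}
For $h\in\mathcal C_c^\infty(\R^d)$ let
\begin{equation}\label{e:f}
f=-\int_0^\infty\big(P_th-\mu(h)\big)\dif t .
\end{equation}
The next lemma is proved in Appendix \ref{a:lem}.

\begin{lemma}\label{l:f}
The function $f$ belongs to $\mathcal C^2(\R^d)$ and solves $\A f=h-\mu(h)$.

(i) For every $\theta>0$ there are $\theta',C>0$ such that, if $|h(x)|\le e^{\theta'|x|}$ for all $x$, then
\[
|f(x)|+|\nabla f(x)|+\sup_{0<|y-x|\le1}\frac{|\nabla f(y)-\nabla f(x)|}{|y-x|^{3/4}}\le Ce^{\theta|x|}.
\]
If also $|\nabla h(x)|\le e^{\theta'|x|}$ for all $x$, then $|\nabla^2f(x)|\le Ce^{\theta|x|}$.

(ii) For $1<q<r<\infty$ we have $\big\|(1+|x|)|f|+|\nabla f|\big\|_{L^q(\mu)}\le C_{q,r}\|h\|_{L^r(\mu)}$.
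\end{lemma}

\begin{lemma}\label{l:dual}
Let $u,\Phi\in\mathcal E$ satisfy $\int u=0$ and $\A^*u=\dv\Phi$ in the sense of distributions. Then
\begin{equation}\label{e:dual}
\int hu=-\int\langle\nabla f,\Phi\rangle,\qquad h\in\mathcal C_c^\infty(\R^d).
\end{equation}
For every $\theta>0$ there are $\theta',C>0$, independent of $u$ and $\Phi$, such that $\|u\|_{\theta'}\le C\|\Phi\|_\theta$.
\end{lemma}

\begin{proof}
Test the equation against $f(x)\zeta(x/n)$, where $\zeta$ is a smooth cut-off equal to one near the origin. Since $h$ is bounded, Lemma \ref{l:f}(i) shows that $f$ and $\nabla f$ grow more slowly than any exponential. Letting $n\to\infty$ therefore gives \eqref{e:dual}. Now take the supremum over $|h|\le e^{\theta'|x|}$ and use Lemma \ref{l:f}(i) again.
\end{proof}

\subsection{The transport step and the heat step}
For $0<t\le\eta_0$, the map $T_t(x)=x+tg(x)$ is a bi-Lipschitz bijection of $\R^d$, with Jacobian $J_t=\det(I+t\nabla g)\ge2^{-d}$. Let $S_tu$ be the density of the image of $u\dif x$ under $T_t$, and let $E_t$ be the corresponding difference quotient:
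\[
S_tu=(u/J_t)\circ T_t^{-1},\qquad E_tu=t^{-1}(u-S_tu).
\]
Both operators act componentwise on vectors. The following two lemmas are proved in Appendix \ref{a:lem}.

\begin{lemma}\label{l:S}
We have $\|S_tu\|_\theta+\|u\circ T_t\|_\theta\le C\|u\|_{2\theta}$. If $u,\nabla u\in\mathcal E$, then
\begin{gather}
E_tu=\dv\int_0^1S_{st}(gu)\dif s,\label{e:Ediv}\\
|E_tu|\le C\,S_t\Big(|u|+(1+|x|)\int_0^1|\nabla u|\circ T_{st}\dif s\Big),\label{e:Ebound}
\end{gather}
and $E_tu\to\dv(gu)$ in $L^1$ as $t\to0$. In particular, $\|E_tu\|_\theta\le C(\|u\|_{5\theta}+\|\nabla u\|_{5\theta})$.
\end{lemma}

\begin{lemma}\label{l:K}
Let $\omega(z)=\frac1z-\frac1{e^z-1}$, with $\omega(0)=\frac12$. There is an even function $K$ with $K,\nabla K\in\mathcal E$ whose Fourier transform is $\omega(\xi'a\xi/2)$.
\end{lemma}

Define
\[
M_\eta u(x)=\int K(y)\,u(x-\sqrt\eta\,y)\dif y .
\]
For small $\theta$, Lemma \ref{l:K} gives
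\begin{equation}\label{e:M1}
\|M_\eta u\|_\theta+\sqrt\eta\,\|\nabla M_\eta u\|_\theta\le C\|u\|_\theta .
\end{equation}
Since $\int K=\frac12$ and $\int\nabla K=0$, continuity of translations in $L^1$ gives, for fixed $u\in\mathcal E$,
\begin{equation}\label{e:M2}
M_\eta u-\tfrac12u=\so(1),\qquad\sqrt\eta\,\nabla M_\eta u=\so(1).
\end{equation}

Invariance of $\tl\mu_\eta$ means that $\rho_\eta=Q_\eta S_\eta\rho_\eta$. Put
\begin{gather}
D_\eta=E_\eta\rho_\eta,\qquad F_\eta=\int_0^1S_{s\eta}(g\rho_\eta)\dif s,\notag\\
G_\eta=\frac{F_\eta-g\rho_\eta}{\eta}=-\int_0^1sE_{s\eta}(g\rho_\eta)\dif s,\qquad \Phi_\eta=G_\eta+gM_\eta D_\eta .\label{e:GPhi}
\end{gather}
By \eqref{e:Ediv} we have $D_\eta=\dv F_\eta$.

\begin{proposition}\label{p:exact}
There is $w_\eta\in\mathcal E$ with $\int w_\eta=0$ such that
\begin{equation}\label{e:exact}
\rho_\eta-\rho=\eta\,(w_\eta+M_\eta D_\eta),\qquad\A^*w_\eta=\dv\Phi_\eta .
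\end{equation}
\end{proposition}

\begin{proof}
Consider the probability density $\bar\rho_\eta=\int_0^1Q_{s\eta}S_\eta\rho_\eta\dif s$, which lies in $\mathcal E$, and set $w_\eta=(\bar\rho_\eta-\rho)/\eta$. The heat equation and invariance give
\[
\A_0\bar\rho_\eta=\eta^{-1}(Q_\eta-I)S_\eta\rho_\eta=D_\eta=\dv F_\eta .
\]
Next we use the identity
\[
e^{-z}-\frac{1-e^{-z}}z=\omega(z)(e^{-z}-1).
\]
With $z=\eta\,\xi'a\xi/2$, it is the Fourier transform of the operator identity
\[
Q_\eta-\int_0^1Q_{s\eta}\dif s=M_\eta(Q_\eta-I).
\]
Applying this to $S_\eta\rho_\eta$ gives $\rho_\eta-\bar\rho_\eta=\eta M_\eta D_\eta$, which is the first relation in \eqref{e:exact}. Finally, since $\A^*\rho=0$,
\[
\eta\,\A^*w_\eta=\dv(F_\eta-g\bar\rho_\eta)=\dv\big(F_\eta-g\rho_\eta+\eta\,gM_\eta D_\eta\big)=\eta\dv\Phi_\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}

\emph{Step 1: the upper bound.}
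By Proposition \ref{p:dens}(i), the functions $\rho_\eta$ and $g\rho_\eta$ and their first derivatives are $\bO(1)$. Lemma \ref{l:S} gives $D_\eta,G_\eta=\bO(1)$, and \eqref{e:M1} then gives $M_\eta D_\eta,\Phi_\eta=\bO(1)$. By Lemma \ref{l:dual}, $w_\eta=\bO(1)$. Hence
\begin{equation}\label{e:order1}
\rho_\eta-\rho=\bO(\eta).
\end{equation}
This is the upper bound in \eqref{e:mainTV}. By \eqref{e:WTV} it implies the upper bound in \eqref{e:mainW} for $q=1$. The case $q>1$ is treated in Section \ref{s:Wq}.

\smallskip\emph{Step 2: the leading term.}
We have $S_\eta\rho_\eta-\rho=\rho_\eta-\rho-\eta D_\eta=\bO(\eta)$, and $\|\nabla\phi_\eta\|_\theta\le C\eta^{-1/2}$. Therefore
\[
\nabla\rho_\eta-\nabla\rho=\nabla Q_\eta(S_\eta\rho_\eta-\rho)+(Q_\eta-I)\nabla\rho=\so(1).
\]
Let $D=\dv(g\rho)$, and let $G$ be the vector with components $G_i=-\frac12\dv(g\,g_i\rho)$, that is, $G=-\frac12\big(gD+\rho(\nabla g)g\big)$. Lemma \ref{l:S}, \eqref{e:M1} and \eqref{e:M2} now give
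\begin{equation}\label{e:limits}
D_\eta-D=\so(1),\qquad M_\eta D_\eta-\tfrac12D=\so(1),\qquad G_\eta-G=\so(1).
\end{equation}
Hence $\Phi_\eta-\Phi=\so(1)$, where
\[
\Phi=G+\tfrac12gD=-\tfrac12\rho\,(\nabla g)g .
\]
Lemma \ref{l:dual}, applied to $w_\eta-w_{\eta'}$, shows that $w_\eta$ is Cauchy in some norm $\|\cdot\|_\theta$ as $\eta\to0$. Its limit $w$ satisfies $\int w=0$ and $\A^*w=\dv\Phi$. Put
\begin{equation}\label{e:rho1}
\rho_1=w+\tfrac12D,\qquad\nu=\rho_1\dif x .
\end{equation}
Then $\rho_\eta-\rho-\eta\rho_1=\so(\eta)$ by \eqref{e:exact}. Formula \eqref{e:nu} follows from \eqref{e:dual} and an integration by parts in $\int hD$.

\smallskip\emph{Step 3: the lower bound.}
In stationarity $\E|\tl X_1^\eta|^2=\E|\tl X_0^\eta|^2$, that is,
\[
2\tl\mu_\eta(\langle x,g\rangle)+\eta\,\tl\mu_\eta(|g|^2)+\tr a=0 .
\]
Insert the expansion from Step 2 and compare the terms of order $1$ and $\eta$. This gives
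\[
2\mu(\langle x,g\rangle)=-\tr a,\qquad 2\nu(\langle x,g\rangle)=-\mu(|g|^2).
\]
The first identity shows that $\mu(|g|^2)>0$, and the second then shows that $\nu\neq0$. Since $\nu$ has mass zero, $\kappa=\sup_{h\in{\rm Lip}(1)}\nu(h)$ is finite and positive. By Step 2,
\[
\eta^{-1}d_W(\mu,\tl\mu_\eta)\to\kappa>0,\qquad\eta^{-1}\|\mu-\tl\mu_\eta\|_{\TV}\to\|\nu\|_{\TV}>0 .
\]
Both lower bounds in (i) follow after decreasing $\eta_0$.

\smallskip\emph{Step 4: the number of steps.}
Let the scheme start at $x$. Proposition \ref{p:erg}, \eqref{e:WTV} and \eqref{e:mainW} give
\[
\W_q(\delta_x\tl{\mathcal P}_\eta^N,\mu)\le C_{x,q}\,e^{-cN\eta/q}+C_q\eta .
\]
This proves the first claim of (iii).

For the second claim, choose the exponent in $V$ so small that \eqref{e:order1} gives $\|\tl\mu_\eta-\mu\|_V\le C\eta$. Choose $\tau$ with $Ce^{-c\tau}\le\frac14$, where $C,c$ are the constants of Proposition \ref{p:erg}. In stage $j=0,1,\dots$, run $\lceil\tau/\eta_j\rceil$ steps of size $\eta_j=2^{-j}\eta_0$. Let $\eps_j$ be the $\|\cdot\|_V$-distance between the law after stage $j$ and $\tl\mu_{\eta_j}$. Then $\eps_j\le\frac14(\eps_{j-1}+C\eta_j)$, so $\eps_j\le C_x\eta_j$ by induction. After stage $j$ the law is thus within $C_x\eta_j$ of $\mu$, and $O(\eta_j^{-1})$ steps have been used. The norm $\|\cdot\|_V$ dominates $\|\cdot\|_\theta$ for small $\theta$, which completes the proof of (iii).\qed

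\section{The upper bound in Wasserstein distances of higher order}\label{s:Wq}

Combining \eqref{e:WTV} with \eqref{e:order1} yields only $\W_q\le C\eta^{1/q}$. To reach order one, we show that $(\rho_\eta-\rho)/\eta$ puts little mass on sets of small $\mu$-measure. We then transport this mass along a vector field built from Stein's equation.

\subsection{Uniform integrability of the error}
For an integer $k\ge0$, let $\UU_k$ be the class of families $u_\eta=\bO(1)$ with the following property: for each $\eps\in(0,1)$ there is $C$ such that
\[
\int_A|u_\eta|\le C\big(\mu(A)+\eta^k\big)^{1-\eps}\qquad\text{for all Borel sets }A\text{ and all }\eta .
\]

\begin{proposition}\label{p:UI}
The family $(\rho_\eta-\rho)/\eta$ belongs to $\UU_k$ for every $k$.
\end{proposition}

\begin{proof}
Clearly $\rho_\eta\in\UU_0$. Suppose that $\rho_\eta\in\UU_k$. We show below that then $(\rho_\eta-\rho)/\eta\in\UU_k$. This implies
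\[
\tl\mu_\eta(A)\le\mu(A)+C\eta\big(\mu(A)+\eta^k\big)^{1-\eps}\le C\big(\mu(A)+\eta^{k+1}\big)^{1-\eps},
\]
so that $\rho_\eta\in\UU_{k+1}$, and the proposition follows by induction.

\smallskip\emph{Step 1: stability of $\UU_k$.}
H\"older's inequality gives
\[
\int_A|\psi u|\le\Big(\int_A|u|\Big)^{1-\eps}\Big(\int|\psi|^{1/\eps}|u|\Big)^{\eps}.
\]
Hence $\UU_k$ is stable under multiplication by functions of polynomial growth. Taking $\psi=\nabla\log\rho_\eta$ and using Proposition \ref{p:dens}(i), we also get $\nabla\rho_\eta\in\UU_k$.

The class is also stable under $u\mapsto S_tu$ and $u\mapsto u\circ T_t$, uniformly in $t\le\eta$, and under $M_\eta$. To see this, note that these operations preserve $\bO(1)$. We may therefore assume that $A\subset\{|x|\le\eta^{-1/4}\}$, at a cost of $O(\eta^k)$. For $x\in A$ and $|z|\le\eta^{1/4}$, \eqref{e:rho} gives $\rho(x+z)\le C\rho(x)$. Moreover $|T_t^{\pm1}(x)-x|\le C\eta^{3/4}\le\eta^{1/4}$ for $x\in A$, and the Jacobians are bounded. Thus
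\[
\mu(T_t^{-1}A)+\mu(T_tA)+\mu(A-z)\le C\mu(A),\qquad|z|\le\eta^{1/4}.
\]
Stability now follows from $\int_A|S_tu|=\int_{T_t^{-1}A}|u|$, from $\int_A|u\circ T_t|\le C\int_{T_tA}|u|$, and from
\[
\int_A|M_\eta u|\le C\sup_{|z|\le\eta^{1/4}}\int_{A-z}|u|+\|u\|_{L^1}\int_{|y|>\eta^{-1/4}}|K(y)|\dif y,
\]
in which the last integral is $O(\eta^k)$.

By \eqref{e:Ebound} and \eqref{e:GPhi}, we conclude that $D_\eta$, $G_\eta$, $M_\eta D_\eta$ and $\Phi_\eta$ belong to $\UU_k$.

\smallskip\emph{Step 2: $w_\eta\in\UU_k$.}
Fix $\eps\in(0,\frac12)$. Let $h\in\mathcal C_c^\infty$ with $|h|\le1$, and put $\tau=\mu(|h|)+\eta^k\le2$ and $\Lambda=\tau^{-\eps}$. Lemma \ref{l:f}(ii) with $r=1/(1-\eps)$ gives $\mu(|\nabla f|)\le C\tau^{1-\eps}$. Using $\Phi_\eta\in\UU_k$ and Markov's inequality, we get
\[
\int(|\nabla f|\wedge\Lambda)|\Phi_\eta|
=\int_0^\Lambda\!\int_{\{|\nabla f|>s\}}|\Phi_\eta|\dif x\dif s
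\le C\int_0^\Lambda\Big(\frac{\tau^{1-\eps}}s+\tau\Big)^{1-\eps}\dif s\le C\tau^{1-2\eps}.
\]
Since $|h|\le1$, Lemma \ref{l:f}(i) applies with arbitrarily small $\theta$, and so
\[
\int(|\nabla f|-\Lambda)^+|\Phi_\eta|\le\Lambda^{-1/\eps}\int|\nabla f|^{1+1/\eps}|\Phi_\eta|\le C\tau .
\]
By \eqref{e:dual} we obtain $|\int hw_\eta|\le C(\mu(|h|)+\eta^k)^{1-2\eps}$. Letting $h$ converge almost everywhere to $1_A\,{\rm sgn}(w_\eta)$ shows that $w_\eta\in\UU_k$. By \eqref{e:exact}, $(\rho_\eta-\rho)/\eta\in\UU_k$, as required.
\end{proof}

\subsection{A transport inequality}

\begin{lemma}\label{l:transport}
Let $1<q<\infty$. For every measurable $h$ with $|h|\le\frac14$,
\[
\W_q\big(\mu,(1+h-\mu(h))\mu\big)\le C_q\|h\|_{L^{2q}(\mu)} .
\]
\end{lemma}

\begin{proof}
By \eqref{e:WTV} and approximation, we may assume $h\in\mathcal C_c^\infty$. Put $\bar h=h-\mu(h)$ and
\[
Y=\tfrac12a\nabla f+f\big(g-\tfrac12a\nabla\log\rho\big).
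\]
Since $\dv(g\rho-\frac12a\nabla\rho)=0$, we have $\dv(\rho Y)=\rho\,\A f=\rho\bar h$. By \eqref{e:rho} and Lemma \ref{l:f}(ii), $\|Y\|_{L^q(\mu)}\le C\|h\|_{L^{2q}(\mu)}$.

The probability measures $\mu_s=(1+s\bar h)\mu$, $0\le s\le1$, solve the continuity equation $\partial_s\mu_s+\dv(Y_s\mu_s)=0$ with $Y_s=-Y/(1+s\bar h)$. For such a curve, $\W_q(\mu_0,\mu_1)\le\int_0^1\|Y_s\|_{L^q(\mu_s)}\dif s$ by \cite[Theorem 8.3.1]{AGS}. As $1+s\bar h\ge\frac12$, the right-hand side is at most $2\|Y\|_{L^q(\mu)}$.
\end{proof}

\subsection{Proof of the upper bound in \eqref{e:mainW}}
Fix $q>1$ and an integer $m>2q$. Let $\psi=(\rho_\eta-\rho)/(\eta\rho)$ and $A_s=\{|\psi|>s\}$. Proposition \ref{p:UI}, with $k=m$ and $\eps=1/m$, gives
\begin{equation}\label{e:tail}
s\,\mu(A_s)\le\mu(|\psi|1_{A_s})\le C\big(\mu(A_s)+\eta^m\big)^{1-1/m}.
\end{equation}
Hence either $\mu(A_s)\le\eta^m$ or $\mu(A_s)\le Cs^{-m}$. Take $s_*=1/(4\eta)$ and $h=\eta\psi1_{\{|\psi|\le s_*\}}$. Then $|h|\le\frac14$ and
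\[
\mu(|h|^{2q})\le C\eta^{2q}\int_0^{s_*}s^{2q-1}\min(1,s^{-m}+\eta^m)\dif s\le C\eta^{2q}.
\]
By Lemma \ref{l:transport}, the measure $\mu'=(1+h-\mu(h))\mu$ satisfies $\W_q(\mu,\mu')\le C\eta$.

Since $\mu(\psi)=0$ and $\mu(A_{s_*})\le C\eta^m$, \eqref{e:tail} also gives
\[
\|\tl\mu_\eta-\mu'\|_{\TV}\le2\eta\,\mu(|\psi|1_{A_{s_*}})\le C\eta^m .
\]
The moments of $\tl\mu_\eta$ and $\mu'$ are bounded uniformly in $\eta$. So \eqref{e:WTV} and the Cauchy--Schwarz inequality yield $\W_q(\mu',\tl\mu_\eta)^q\le C\eta^{m/2}\le C\eta^q$. The triangle inequality completes the proof.\qed

\section{Proof of Theorem \ref{t:second}}\label{s:second}

We return to the drift \eqref{e:g}. By \eqref{e:exact} and \eqref{e:rho1},
\begin{equation}\label{e:three}
\frac{\rho_\eta-\rho-\eta\rho_1}{\eta}=(M_\eta-\tfrac12)D+M_\eta(D_\eta-D)+(w_\eta-w).
\end{equation}
We estimate the three terms both in $\|\cdot\|_\theta$ and in a weaker sense. Write $u_\eta=\bO_{-1}(\eta)$ if $u_\eta=\bO(1)$ and there are $\theta,C>0$ such that
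\[
\Big|\int\varphi\,u_\eta\Big|\le C\eta\qquad\text{for all }\varphi\in\mathcal C_c^\infty\text{ with }|\varphi|+|\nabla\varphi|\le e^{\theta|x|}.
\]
By cutting off and mollifying, and after changing $\theta$ and $C$, this bound extends to all locally Lipschitz $\varphi$ with $|\varphi|+|\nabla\varphi|\le e^{\theta|x|}$. In particular, the relation $\bO_{-1}(\eta)$ is preserved under multiplication by $g$. It also holds for every family of the form $u_\eta=\dv\Psi_\eta$ with $u_\eta=\bO(1)$ and $\Psi_\eta=\bO(\eta)$.

\subsection{The boundary layer}
Write $\Theta_\eta(x)=\Theta(\ee'x/(\bar\sigma\sqrt\eta))$.

\begin{lemma}\label{l:T1}
We have $(M_\eta-\frac12)D=\bO_{-1}(\eta)$ and $(M_\eta-\frac12)D=\chi\rho\,\Theta_\eta+\so(\eta^{1/2})$.
\end{lemma}

\begin{proof}
Let $H(x)=1_{\{\ee'x>0\}}$. Since $\dv g=-\tr R+\chi H$ almost everywhere,
\[
D=D^0+\chi\rho H,\qquad D^0=\langle g,\nabla\rho\rangle-(\tr R)\rho .
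\]
By Proposition \ref{p:dens}(ii), $D^0$ and $\nabla D^0$ lie in $\mathcal E$. For small $\theta$, the integral of $e^{\theta|x|}\rho(x)$ over the slab $\{|\ee'x|\le s\}$ is at most $Cs$, by \eqref{e:rho}. Therefore
\begin{equation}\label{e:BV}
\|D(\cdot+z)-D\|_\theta\le C|z|e^{\theta|z|},\qquad z\in\R^d .
\end{equation}
In particular $(M_\eta-\frac12)D=\bO(\eta^{1/2})$. Since $K$ is even and has integral $\frac12$,
\[
\int\varphi\,(M_\eta-\tfrac12)D=-\frac12\iint K(y)\big[\varphi(x+\sqrt\eta y)-\varphi(x)\big]\big[D(x+\sqrt\eta y)-D(x)\big]\dif x\dif y .
\]
If $|\nabla\varphi|\le e^{\theta|x|}$, then by \eqref{e:BV} this is at most $C\eta\int|K(y)||y|^2e^{2\theta|y|}\dif y$ in absolute value. This proves the first claim.

For the second claim, let $u\in W^{1,1}(\R^d)$ and let $\psi$ be either $1$ or $H$. Then
\[
(M_\eta-\tfrac12)(u\psi)-u\,(M_\eta-\tfrac12)\psi=\int K(y)\big[u(\cdot-\sqrt\eta y)-u\big]\psi(\cdot-\sqrt\eta y)\dif y .
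\]
After division by $\sqrt\eta$, the right-hand side converges in $L^1$, by dominated convergence, to $-\psi\,\langle\nabla u,\int yK(y)\dif y\rangle=0$. We apply this with $(u,\psi)=(D^0,1)$ and with $(u,\psi)=(\rho,H)$, and obtain
\begin{equation}\label{e:L1}
\big\|(M_\eta-\tfrac12)D-\chi\rho\,(M_\eta-\tfrac12)H\big\|_{L^1}=o(\eta^{1/2}).
\end{equation}

It remains to compute $(M_\eta-\frac12)H$. Let $K_1$ be the density of the image of $K(y)\dif y$ under $y\mapsto\ee'y/\bar\sigma$. Its Fourier transform is $\omega(\xi^2/2)$. We have
\[
(M_\eta-\tfrac12)H(x)=\Theta^*\Big(\frac{\ee'x}{\bar\sigma\sqrt\eta}\Big),\qquad\Theta^*(y)=\int_{-\infty}^yK_1-\tfrac12\,1_{\{y>0\}} .
\]
The function $\Theta^*$ is integrable. We use the convention $\hat u(\xi)=\int e^{-i\xi y}u(y)\dif y$. The partial fraction expansion $\omega(z)=\frac12-\sum_{j\ge1}2z/(z^2+4\pi^2j^2)$ gives
\[
\widehat{\Theta^*}(\xi)=\frac{\omega(\xi^2/2)-\frac12}{i\xi}=\sum_{j\ge1}\frac{4i\xi}{\xi^4+16\pi^2j^2}.
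\]
The Fourier transform of $e^{-s|y|}\sin(sy)$ is $-4is^2\xi/(\xi^4+4s^4)$, and the series in \eqref{e:Theta} converges absolutely in $L^1$. Taking $s^2=2\pi j$, we find that $\Theta^*=\Theta$ almost everywhere, and that $\Theta\neq0$. Finally $\rho\,\Theta_\eta=\bO(\eta^{1/2})$ by \eqref{e:rho}, so \eqref{e:L1} proves the second claim.
\end{proof}

\subsection{The two remaining terms}

\begin{lemma}\label{l:T2}
We have $M_\eta(D_\eta-D)=\bO_{-1}(\eta)$ and $M_\eta(D_\eta-D)=\so(\eta^{1/2})$.
\end{lemma}

\begin{proof}
We have $D_\eta-D=\dv(F_\eta-g\rho)=\eta\dv\Psi_\eta$, where $\Psi_\eta=G_\eta+g(\rho_\eta-\rho)/\eta$. By Step 2 of the proof of Theorem \ref{t:general}, $\Psi_\eta-\Psi=\so(1)$ with $\Psi=G+g\rho_1$. Thus $M_\eta(D_\eta-D)=\dv(\eta M_\eta\Psi_\eta)$, which gives the first claim. For the second, apply \eqref{e:M1} to $\Psi_\eta-\Psi$ and \eqref{e:M2} to $\Psi$.
\end{proof}

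\begin{lemma}\label{l:T3}
We have $w_\eta-w=\bO_{-1}(\eta)$ and $w_\eta-w=\bO(\eta^{3/4})$.
\end{lemma}

\begin{proof}
By \eqref{e:GPhi} and \eqref{e:Ediv}, the $i$th component of $G_\eta-G$ equals
\[
-\dv\int_0^1\!\!\int_0^1s\,\big[S_{rs\eta}(g\,g_i\rho_\eta)-g\,g_i\rho\big]\dif r\dif s .
\]
With $t=rs\eta$, the bracket equals $-tE_t(g\,g_i\rho_\eta)+g\,g_i(\rho_\eta-\rho)$, which is $\bO(\eta)$. Hence $G_\eta-G=\bO_{-1}(\eta)$. Lemmas \ref{l:T1} and \ref{l:T2} give $M_\eta D_\eta-\frac12D=\bO_{-1}(\eta)$. Therefore $\Phi_\eta-\Phi=\bO_{-1}(\eta)$. By \eqref{e:dual},
\[
\int h\,(w_\eta-w)=-\int\langle\nabla f,\Phi_\eta-\Phi\rangle .
\]
If $|h|+|\nabla h|\le e^{\theta'|x|}$, then Lemma \ref{l:f}(i) bounds $\nabla f$ and $\nabla^2f$ by $Ce^{\theta|x|}$. The right-hand side is then $O(\eta)$, which is the first claim.

Suppose now only that $|h|\le e^{\theta'|x|}$, and let $\varphi$ be a mollification of $\nabla f$ at scale $\eta$. The H\"older bound in Lemma \ref{l:f}(i) gives
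\[
|\nabla f-\varphi|\le C\eta^{3/4}e^{\theta|x|},\qquad|\varphi|+|\nabla\varphi|\le C\eta^{-1/4}e^{\theta|x|}.
\]
We pair $\nabla f-\varphi$ with the bound $\Phi_\eta-\Phi=\bO(1)$, and $\varphi$ with the bound $\Phi_\eta-\Phi=\bO_{-1}(\eta)$. Both contributions are $O(\eta^{3/4})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:second}}
By the three lemmas, the left-hand side of \eqref{e:three} is $\bO_{-1}(\eta)$, and it equals $\chi\rho\,\Theta_\eta+\so(\eta^{1/2})$. Since it has mass zero, we may assume $h(0)=0$ in (i), and then the first fact proves (i). The second fact proves \eqref{e:layer}. The term $\rho_1$ cancels in $2\rho_\eta-\rho_{2\eta}-\rho$, and (iii) follows.

It remains to prove the limit in (ii) and the lower bounds. Both $\rho_\eta-\rho-\eta\rho_1$ and $2\rho_\eta-\rho_{2\eta}-\rho$ have the form
\[
u_\eta(x)=\eta\,\chi\,\rho(x)\,\Xi\Big(\frac{\ee'x}{\bar\sigma\sqrt\eta}\Big)+\so(\eta^{3/2}),
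\]
with $\Xi=\Theta$ and $\Xi=2\Theta-2\Theta(\cdot/\sqrt2)$ respectively. Neither profile vanishes, since $\|\Theta(\cdot/\sqrt2)\|_{L^1}=\sqrt2\,\|\Theta\|_{L^1}>0$. By Proposition \ref{p:dens}(ii), $\rho_\ee$ is bounded, continuous and positive. A change of variables therefore gives
\[
\eta^{-3/2}\|u_\eta\|_{L^1}\to|\chi|\,\bar\sigma\rho_\ee(0)\|\Xi\|_{L^1}.
\]
Next choose $\zeta\in\mathcal C_c^\infty(\R)$ with $\int\zeta\,\Xi\ne0$, and put $h_\eta(x)=\sqrt\eta\,\zeta(\ee'x/(\bar\sigma\sqrt\eta))$. The Lipschitz constant of $h_\eta$ does not depend on $\eta$, and $|h_\eta|\le C\sqrt\eta$. Hence
\[
\eta^{-2}\int h_\eta u_\eta\to\chi\,\bar\sigma\rho_\ee(0)\int\zeta\,\Xi .
\]
Both limits are nonzero when $\chi\ne0$. This completes the proof.\qed

\appendix

\section{The Lyapunov condition and exponential ergodicity}\label{a:erg}

\begin{proof}[Proof of Proposition \ref{p:A}]
Let $\Pi=I-p\ee'$. Since $R$ is a nonsingular M-matrix with $\ee'R\ge0$, \cite[Theorem 1]{DG} provides a positive definite matrix $\tl\Gamma$ such that
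\[
\tl\Sigma_0:=\tl\Gamma R+R'\tl\Gamma>0,\qquad\tl\Sigma:=\tl\Gamma\Pi R+R'\Pi'\tl\Gamma\ge0 .
\]
The two Lyapunov functions below are modifications of those in \cite{DG}. Write $y=\ee'x$ and $z=x-y^+p$, so that $g(x)=-\beta p-Rz-\alpha y^+p$. Note that $z=x$ if $y\le0$, while $z=\Pi x$ and $\ee'z=0$ if $y>0$.

\smallskip\emph{Case $\alpha=0$, $\beta>0$.}
Put $\Gamma=(R^{-1})'\tl\Gamma R^{-1}$. Then
\[
\Sigma_0:=\Gamma R+R'\Gamma>0,\qquad\Sigma:=\Gamma R\Pi+\Pi'R'\Gamma\ge0 .
\]
Since $\Pi p=0$, we have $p'\Sigma p=0$ and hence $\Sigma p=0$. For $y>0$ it follows that
\[
2x'\Gamma Rz=x'\Sigma x=z'\Sigma z=z'\Sigma_0z .
\]
For $y\le0$ the equality of the outer terms is trivial. Thus, for all $x$,
\[
2x'\Gamma g(x)=-z'\Sigma_0z-2\beta z'\Gamma p-2\beta y^+p'\Gamma p .
\]
Moreover $|g(x)|^2\le C(1+|z|^2)$. For small $\eta$ we obtain
\[
T_\eta(x)'\Gamma T_\eta(x)-x'\Gamma x\le\eta\,(C-c|z|^2-cy^+)\le\eta\,(C'-c'|x|).
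\]
Let $U(x)=(\ell^2+x'\Gamma x)^{1/2}$. By concavity of the square root,
\[
U(T_\eta(x))-U(x)\le\eta\,\frac{C'-c'|x|}{2U(x)} .
\]
This is at most $-b\eta$ for $|x|\ge r_0(\ell)$, with $b>0$ independent of $\ell$. Since $|\nabla^2U|\le C/\ell$, Assumption (A) holds for large $\ell$.

\smallskip\emph{Case $\alpha>0$.}
On the hyperplane $\{\ee'Rz=0\}$ the quadratic forms of $\tl\Sigma$ and $\tl\Sigma_0$ agree, so $\ker\tl\Sigma$ has dimension at most one. It contains $R^{-1}p$, because $\Pi p=0$ and $\tl\Sigma\ge0$. As $\ee'R^{-1}p=1$, the matrix $\tl\Sigma$ is positive definite on $\{\ee'z=0\}$.

For $\ell>0$ let $U_0(x)=(y^2+\ell z'\tl\Gamma z)^{1/2}$. This function is Lipschitz and comparable to $|x|$. Consider a solution of $\dot x=g(x)+\beta p$. At almost every time with $y=0$ we have $\dot y=0$, so $\dot z=-Rz$ at almost every time with $y\le0$. At times with $y>0$ we have $\dot z=-\Pi Rz$ and $\dot y=-\ee'Rz-\alpha y$. Hence, almost everywhere,
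\[
\frac{\mathrm d}{\mathrm dt}U_0^2\le
\begin{cases}
C|x|^2-\ell\,x'\tl\Sigma_0x,&y\le0,\\
-2\alpha y^2-2y\,\ee'Rz-\ell\,z'\tl\Sigma z,&y>0 .
\end{cases}
\]
For large $\ell$, both expressions are at most $-cU_0^2$. The time-$\eta$ flow of this equation differs from $T_\eta$ by at most $C\eta^2|x|+C\eta$. Therefore, for small $\eta$,
\begin{equation}\label{e:U0}
U_0(T_\eta(x))\le(1-c\eta)U_0(x)+C\eta .
\end{equation}
Let $U$ be the convolution of $U_0$ with a smooth even probability density supported in the unit ball. Then $U\ge c|x|$, and $U$ has bounded first and second derivatives. Since $|T_\eta(x)-u-T_\eta(x-u)|\le C\eta$ for $|u|\le1$, the function $U$ also satisfies \eqref{e:U0}. Thus (A) holds for any $b>0$ exceeding $\sup\A_0U$, provided $r_0$ is large.
\end{proof}

The next lemma is a form of the shift coupling of \cite{Wang}. Let $n=\lceil1/\eta\rceil$, and let $\tl X^x$ denote the scheme started at $x$.

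\begin{lemma}\label{l:shift}
Let $x,y,z\in\R^d$ and $\ell=|x-y|+|z|$. There is a random variable $Z>0$ with $\E Z=1$ such that, for bounded measurable $\varphi$,
\[
\E\varphi(\tl X_n^y)=\E\big[Z\varphi(\tl X^x_n+z)\big].
\]
It satisfies $\E|\log Z|\le C(\ell+\ell^2)$, and $\|Z-1\|_{L^r}\le C_r\ell$ for $\ell\le1$ and $r<\infty$. The same holds for the diffusion at time $1$.
\end{lemma}

\begin{proof}
Let $u_k=(1-k/n)(y-x)+(k/n)z$ and $Y_k=\tl X^x_k+u_k$. Then $Y_0=y$, $Y_n=\tl X_n^x+z$, and
\[
Y_{k+1}=T_\eta(Y_k)+\sqrt\eta\,\sigma(\xi_{k+1}+b_k),
\]
where
\[
b_k=\eta^{-1/2}\sigma^{-1}\big[u_{k+1}-u_k+\eta g(\tl X_k^x)-\eta g(Y_k)\big].
\]
The vectors $b_k$ are adapted and $|b_k|\le C\sqrt\eta\,\ell$, so $\sum_{k<n}|b_k|^2\le C\ell^2$. Put $N=\sum_{k<n}\langle b_k,\xi_{k+1}\rangle$ and $Z=\exp(-N-\frac12\sum_{k<n}|b_k|^2)$. Under the measure with density $Z$, the vectors $\xi_{k+1}+b_k$ are independent and standard Gaussian. This proves the identity.

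The bounds on $Z$ follow from $\E e^{tN}\le e^{Ct^2\ell^2}$, $t\in\R$, and $|Z-1|\le|\log Z|e^{|\log Z|}$. For the diffusion, apply Girsanov's theorem to $Y_t=X_t^x+(1-t)(y-x)+tz$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:erg}]
Choose $b'$ with $\sup\A_0U<b'<b$. For small $\theta$,
\[
\A_0V=\big(\theta\A_0U+\tfrac12\theta^2|\sigma'\nabla U|^2\big)V\le\theta b'V,
\]
so $Q_\eta V\le e^{\theta b'\eta}V$. Since $\tl{\mathcal P}_\eta V=(Q_\eta V)\circ T_\eta$, Assumption (A) gives $\tl{\mathcal P}_\eta V\le e^{-c\eta}V+C\eta$. Letting $\eta\to0$ in (A) gives $\langle g,\nabla U\rangle\le-b$ for $|x|\ge r_0$, and hence $\A V\le-cV+C$. Therefore
\begin{equation}\label{e:drift}
\tl{\mathcal P}^k_\eta V\le e^{-ck\eta}V+C,\qquad P_tV\le e^{-ct}V+C .
\end{equation}

Let $\mathsf P$ be either $\tl{\mathcal P}_\eta^n$ or $P_1$. Then $\mathsf PV\le\gamma V+C_0$, with $\gamma<1$ and $C_0$ independent of $\eta$. Lemma \ref{l:shift} with $z=0$ and Jensen's inequality give
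\[
\|(\delta_x-\delta_y)\mathsf P\|_{\TV}\le\E|Z-1|=2-2\E(Z\wedge1)\le2-2e^{-\E|\log Z|}.
\]
So the left-hand side is at most $2-c_0$ whenever $V(x)+V(y)\le C_1:=4C_0/(1-\gamma)$, with $c_0>0$ independent of $\eta$.

We now follow \cite{HM}. Let $\eps=c_0/(4C_0)$ and $\|\lambda\|_*=|\lambda|(1+\eps V)$. With $s=V(x)+V(y)$,
\[
\|(\delta_x-\delta_y)\mathsf P\|_*\le
\begin{cases}
2-c_0/2+\eps\gamma s,&s\le C_1,\\
2+\eps(1+\gamma)s/2,&s>C_1 .
\end{cases}
\]
In both cases this is at most $\gamma_1(2+\eps s)$, with $\gamma_1<1$ independent of $\eta$. For $\lambda$ of mass zero, integration against $\lambda^+\otimes\lambda^-/\lambda^+(\R^d)$ yields $\|\lambda\mathsf P\|_*\le\gamma_1\|\lambda\|_*$.

By the contraction principle, $\mathsf P$ has an invariant probability measure, and its $V$-moment is at most $C_0/(1-\gamma)$. This measure attracts every $\delta_x$, so it is the only invariant probability measure of $\mathsf P$. By uniqueness it is also invariant for $\tl{\mathcal P}_\eta$, respectively for $(P_t)$. Iterating the contraction, and using \eqref{e:drift} for the remaining time, gives the stated bounds.
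\end{proof}

\section{Proofs of the analytic results in Section \ref{s:first}}\label{a:lem}

We use three interior estimates from \cite{GT}. Let $L=\A_0+\langle b_1,\nabla\rangle+b_0$, and let $B_s$ be the ball of radius $s$ centred at the origin.
\begin{itemize}
\item[(E1)] If $b_1,b_0$ are bounded, $1<q<\infty$ and $u\in W^{2,q}(B_1)$, then \cite[Theorem 9.11]{GT}
\[
\|u\|_{W^{2,q}(B_{1/2})}\le C\big(\|u\|_{L^q(B_1)}+\|Lu\|_{L^q(B_1)}\big).
\]
For $q=4d$, the left-hand side controls the $\mathcal C^{1,3/4}(B_{1/2})$ norm, by Morrey's inequality.
\item[(E2)] If $b_1,b_0\in\mathcal C^{1/2}(B_1)$ and $u\in\mathcal C^{2,1/2}(B_1)$, then \cite[Theorem 6.2]{GT}
\[
\|u\|_{\mathcal C^2(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|Lu\|_{\mathcal C^{1/2}(B_1)}\big).
\]
\item[(E3)] If $b_1$ is bounded and $0\le u\in W^{1,2}(B_5)$ solves $\A_0u-\dv(b_1u)=0$, then $\sup_{B_1}u\le C\inf_{B_1}u$ \cite[Theorem 8.20]{GT}.
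\end{itemize}
The constants depend only on $d$, $a$, $q$ and the indicated norms of the coefficients.

As in \cite{Gur}, we apply these estimates on the balls $B^x$ with centre $x$ and radius $r_x=(1+|x|)^{-1}$. After rescaling $B^x$ to $B_1$, the drift becomes $y\mapsto r_xg(x+r_xy)$. This function is bounded and Lipschitz on $B_5$, uniformly in $x$. On $B^x$ we have $r_y\asymp r_x$. Hence there are points $x_i$ such that the concentric balls $\frac12B^{x_i}$ of half the radius cover $\R^d$, while the balls $B^{x_i}$ have bounded overlap.

\begin{proof}[Proof of Proposition \ref{p:dens}]
(i) The measure $\tl\mu_\eta$ is a Gaussian convolution, so it has a smooth positive density. Apply Lemma \ref{l:shift} with $x=y$, and integrate in $x$ against $\tl\mu_\eta$. For $\varphi\in\mathcal C_c^\infty$, $|z|\le1$ and $1/r+1/r'=1$, H\"older's inequality gives
\[
|\tl\mu_\eta(\varphi(\cdot+z))-\tl\mu_\eta(\varphi)|\le C_r|z|\,\|\varphi(\cdot+z)\|_{L^{r'}(\tl\mu_\eta)} .
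\]
Letting $z\to0$ along the $j$th axis, we get $|\tl\mu_\eta(\partial_j\varphi)|\le C_r\|\varphi\|_{L^{r'}(\tl\mu_\eta)}$. By duality this is the bound on $\nabla\log\rho_\eta$. Proposition \ref{p:erg} gives $\rho_\eta=\bO(1)$, and the Cauchy--Schwarz inequality then gives $\nabla\rho_\eta=\bO(1)$.

(ii) The same argument shows that the distribution $\partial_j\mu$ equals $\psi_j\mu$, with $\psi_j\in L^r(\mu)$ for all $r<\infty$. Thus $\mu$ has a density $\rho\in W^{1,1}$, and $\rho^{1/r}\in W^{1,r}$ for all $r$. By Morrey's inequality $\rho$ is bounded, and then $\nabla\rho\in L^r$ for all $r<\infty$.

Invariance gives $\A^*\rho=0$. Hence $\A_0\rho=\langle g,\nabla\rho\rangle+\rho\dv g\in L^r_{\rm loc}$, and so $\rho\in W^{2,r}_{\rm loc}$ for all $r<\infty$. In particular $\rho\in\mathcal C^1$. By (E3),
\begin{equation}\label{e:harnack}
\sup_{B^x}\rho\le C\inf_{B^x}\rho .
\end{equation}
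It follows that $\rho>0$ and that $\rho(x)\le Cr_x^{-d}\mu(B^x)\le Ce^{-c|x|}$. Finally, (E1) and \eqref{e:harnack} give
\[
|\nabla\rho(x)|\le Cr_x^{-1}\rho(x),\qquad\int_{\frac12B^x}|\nabla^2\rho|\le Cr_x^{-2}\mu(B^x).
\]
Summing the last bound over the covering, with weights $e^{\theta|x_i|}$ for small $\theta$, shows that $\nabla^2\rho\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:f}]
Put $\bar h=h-\mu(h)$. By Proposition \ref{p:erg}, the integral \eqref{e:f} converges locally uniformly, so $f$ is continuous. Moreover $P_tf-f=\int_0^tP_s\bar h\dif s$, so $f(X_t)-\int_0^t\bar h(X_s)\dif s$ is a martingale. On any ball, the equation $\A u=\bar h$ with boundary values $f$ has a solution that is locally $\mathcal C^{2,1/2}$ and continuous up to the boundary \cite[Theorem 6.13]{GT}. It\^o's formula and optional stopping at the exit time show that $u=f$ in the ball. Thus $f\in\mathcal C^{2,1/2}_{\rm loc}$ and $\A f=\bar h$.

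(i) We have $c|x|\le U(x)\le C(1+|x|)$. If $\theta'$ is small enough, Proposition \ref{p:erg} therefore gives $|f(x)|+|\bar h(x)|\le Ce^{\theta|x|/2}$. Now apply (E1) with $q=4d$ on $B^x$, and also (E2) when $\nabla h$ is controlled. Scaling back costs a fixed power of $1+|x|$, which is absorbed by $e^{\theta|x|/2}$. For $r_x/2\le|y-x|\le1$, the H\"older quotient is estimated by means of the bound on $\nabla f$.

(ii) By Proposition \ref{p:erg}, the operator $h\mapsto P_th-\mu(h)$ has norm at most $Ce^{-ct}$ from $L^\infty(\mu)$ to $L^1(\mu)$. Its norm on $L^s(\mu)$ is at most $2$ for every $s\ge1$. Fix $q<q_1<r$, and take
\[
\lambda=\frac1{q_1}-\frac1r\in(0,1),\qquad s=(1-\lambda)r\ge1 .
\]
The Riesz--Thorin theorem bounds the norm from $L^r(\mu)$ to $L^{q_1}(\mu)$ by $Ce^{-c\lambda t}$. Hence $\|f\|_{L^{q_1}(\mu)}\le C\|h\|_{L^r(\mu)}$, and H\"older's inequality gives
\[
\|(1+|x|)f\|_{L^q(\mu)}\le C\|h\|_{L^r(\mu)}.
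\]
By (E1) and \eqref{e:harnack},
\[
\int_{\frac12B^x}|\nabla f|^q\dif\mu\le C\int_{B^x}\big((1+|y|)^q|f(y)|^q+|\bar h(y)|^q\big)\,\mu(\mathrm{d}y).
\]
Summing over the covering completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:S}]
The first bound follows by a change of variables, since $|T_t(x)|\le2|x|+C$ and $|x|\le2|T_t(x)|+C$. For a test function $\varphi$,
\[
\int\varphi\,E_tu=-\frac1t\int(\varphi\circ T_t-\varphi)\,u=-\int_0^1\!\!\int\langle(\nabla\varphi)\circ T_{st},gu\rangle\dif x\dif s,
\]
which is \eqref{e:Ediv}. Next, $u=S_t(J_t\,u\circ T_t)$, and therefore
\[
E_tu=S_t\Big(\frac{J_t-1}t\,u+J_t\int_0^1\langle g,(\nabla u)\circ T_{st}\rangle\dif s\Big).
\]
This is clear for $u\in\mathcal C_c^1$ and extends by approximation. Since $J_t=1+t\dv g+O(t^2)$ uniformly, \eqref{e:Ebound} follows, and with it the bound on $\|E_tu\|_\theta$.

In particular $S_tu\to u$ in $L^1$ for $u\in\mathcal C^1_c$. As $S_t$ is an isometry of $L^1$, the same holds for all $u\in L^1$. For $u\in\mathcal C_c^1$, the last display and dominated convergence then give $E_tu\to\dv(gu)$ in $L^1$. The general case follows by density from the bound on $\|E_tu\|_\theta$.
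\end{proof}

\begin{proof}[Proof of Lemma \ref{l:K}]
Write
\[
\omega(z)=\frac{1-e^{-z}}z+\omega_0(z),\qquad\omega_0(z)=\frac{e^{-z}}z-\frac1{e^z-1}.
\]
At $z=\xi'a\xi/2$, the first term is the Fourier transform of $\int_0^1\phi_t\dif t$. This function and its gradient lie in $\mathcal E$, because $\|\phi_t\|_\theta\le C$ and $\|\nabla\phi_t\|_\theta\le Ct^{-1/2}$.

The function $\omega_0$ is holomorphic off $2\pi i\mathbb Z\setminus\{0\}$, and it is $O(e^{-\operatorname{Re}z})$ for $\operatorname{Re}z\ge1$. Let $z=(\xi+i\zeta)'a(\xi+i\zeta)/2$, with $\xi,\zeta\in\R^d$ and $|\zeta|$ sufficiently small. Then either $\operatorname{Re}z\ge1$ or $|z|\le2$. Hence $\omega_0(z)$ is holomorphic in a strip around $\R^d$ and is bounded there by $Ce^{-c|\xi|^2}$. Shifting the contour shows that its inverse Fourier transform decays exponentially, together with its gradient. Finally, $K$ is real and even because its Fourier transform is.
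\end{proof}

\end{document}
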